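# Integrable and chaotic spin dynamics of spin-orbit coupled matter-wave solitons in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a bright soliton of a spin-orbit coupled Bose-Einstein condensate in an optical lattice and ask when the lattice makes its dynamics chaotic. The spin and the center of mass form a Hamiltonian system with two degrees of freedom. We show that it is integrable at every lattice depth when the lattice and spin-orbit wave numbers are equal. For every other wave number we prove that it has a Smale horseshoe in three regimes: deep lattices, weak Raman coupling at any depth, and arbitrarily weak lattices when the dispersion has two minima. We then carry the chaos over to the full Gross-Pitaevskii equation. For a soliton of small width $1/a$, any prescribed sequence of up to $e^{ca^2}$ lattice hops or spin pulses is performed by an exact solution.

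**Keywords:** spin-orbit coupling, bright soliton, optical lattice, integrability, chaos

## I. Introduction

Raman lasers couple the pseudospin of a Bose-Einstein condensate to its momentum [1]. With attractive interactions such a condensate supports bright solitons [2]. Wen *et al.* [3] showed variationally that the spin of a free soliton obeys a nonlinear Bloch equation and drives its center of mass. Mardonov *et al.* [4] studied this feedback in a random potential, and Larson *et al.* [5] found numerical evidence of chaos in trapped two-dimensional spin-orbit coupled gases.

Dey and Sekh [6] added an optical lattice to the model of Ref. [3]. From phase portraits and computed Lyapunov exponents of a closed Bloch equation, they concluded that the lattice depth changes the spin dynamics from periodic to chaotic. They took the lattice wave number $k$ approximately equal to the spin-orbit wave number $\beta$, and they did not test the chaos in the Gross-Pitaevskii equation (GPE).

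Passing from a reduced model to the GPE is delicate, because chaos amplifies errors exponentially. The standard theorems on soliton motion [7,8] follow an orbit only for a time logarithmic in the small parameter. Bambusi and Maspero [9] control the mechanical energy of a scalar soliton for polynomially long times. Finite symbolic sequences have been realized in other Hamiltonian wave equations, on a torus, by Giuliani *et al.* [10].

In this work we correct, sharpen and prove the conclusion of Ref. [6]. The closed Bloch equation used there cannot be chaotic, and at $k=\beta$ even the complete reduced system is integrable. In the three regimes that we treat, $k=\beta$ is the only exception. The chaos found for all other $k$ occurs in the GPE itself, for exponentially long times.

Section II gives the effective equations and states their range of validity. Section III treats the regular cases and Section IV proves chaos. Section V concludes. The reduction from the GPE is proved in the Appendix.

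## II. Theoretical formulation

The spinor $\psi(x,t)\in\mathbb C^2$, of unit norm, obeys
$$
i\psi_t=\Big[-\tfrac12\partial_x^2-i\beta\sigma_z\partial_x+\alpha\sigma_x+V(x)-2a|\psi|^2\Big]\psi,\qquad V=V_0\cos 2kx. \tag{1}
$$
This is the model of Ref. [6] with $c_1=c_2=c_{12}=-2a$. As in the variational equations there, the harmonic trap is omitted. Constant spin rotations and a shift of $x$ let us take $\alpha,\beta,k,V_0>0$.

A soliton with center $z$, velocity $v$ and unit spinor $\chi$ is
$$
\psi=\sqrt{a/2}\;\mathrm{sech}[a(x-z)]\,e^{i(v-\beta\sigma_z)(x-z)}\chi . \tag{2}
$$

### A. Effective equations for the spin and the center of mass

Let $\mathbf S=\chi^\dagger\boldsymbol\sigma\chi$. Up to a constant, the averaged Lagrangian of (2) is $P\dot z+i\chi^\dagger\dot\chi-H$, where
$$
P=v-\beta S_z,\qquad H=\tfrac12v^2+V(z)+\alpha S_x . \tag{3}
$$
Its equations of motion are
$$
\dot z=v,\qquad \dot v=-V'(z)+2\alpha\beta S_y,\qquad \dot{\mathbf S}=2(\alpha,0,\beta v)\times\mathbf S . \tag{4}
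$$
In particular $\dot P=-V'(z)$. We regard $z$ as an angle of period $\pi/k$.

Equations (3) and (4) are written for $a\to\infty$. At finite width, $\alpha$ and $V_0$ are multiplied by $f(\beta/a)$ and $f(k/a)$, with $f(x)=\pi x/\sinh\pi x$. Theorems 1 and 2 therefore apply to the variational equations at every width.

**Proposition 1.** *Fix $\alpha,\beta,k,V_0$ and $E_0$. There are $C,c,a_0>0$ such that the following holds for $a\ge a_0$. To each $(z,v,\chi)$ with $H\le E_0$ one can assign an initial state of unit norm whose solution of (1) satisfies, for $0\le t\le e^{ca^2}$:*

1. *It has the form (2) up to an $L^2$ error $Ca^{-3}$.*
2. *Its parameters $(z,v,\mathbf S)$ start at the given values, depend continuously on them, are $C^1$ in $t$, and obey (4) with errors at most $C/a$ in the right-hand sides.*
3. *$|H(t)-H(0)|\le C/a$.*

The proof is in the Appendix. The essential point is item 3: the errors in item 2 do not accumulate in the energy.

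## III. Regular spin dynamics

In Ref. [6] the lattice phase is tied to the relative phase of the spinor. This turns the velocity into a function $k_p(S_z)$. In the notation of that paper, the resulting Bloch equation contains $\dot S_x=2\lambda k_pS_y$ and $\dot S_z=2\tilde\Omega S_y$. It therefore conserves $\tilde\Omega S_x-\lambda\int k_p\,dS_z$ as well as $|\mathbf S|$. Its orbits lie on curves and cannot be chaotic at any depth.

Restoring $z$ as an independent variable does not produce chaos at $k=\beta$ either.

**Theorem 1.** *If $k=\beta$, system (4) is Liouville integrable for all $\alpha$ and $V_0$. The second integral is*
$$
K=\tfrac12(v-\beta S_z)^2+V_0\cos2\beta z-\frac{\beta^2V_0}{\alpha}\big(S_x\cos2\beta z+S_y\sin2\beta z\big). \tag{5}
$$

*Proof.* Equations (4) give
$$
\frac{d}{dt}\big(\tfrac12P^2+V\big)=\beta S_zV'=-2\beta^2V_0S_z\sin2\beta z,
$$
$$
\frac{d}{dt}\big(S_x\cos2\beta z+S_y\sin2\beta z\big)=-2\alpha S_z\sin2\beta z .
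$$
Hence $\dot K=0$. Where $S_z=0$ and $v\neq0$, we have $\partial_{S_z}H=0$, $\partial_{S_z}K=-\beta v\ne0$ and $\partial_vH\neq0$. So $H$ and $K$ are independent. ∎

Every component of a regular energy level contains such points, as one sees by rotating $\mathbf S$ about $\mathbf e_x$. Thus $K$ is a nonconstant analytic integral on it, which excludes transverse homoclinic orbits [11]. Integrable Toda chains with tops at their ends [12] have a similar structure, and we do not claim that this Hamiltonian is new within that theory.

## IV. Nonlinear spin dynamics

We say that (4) has a *homoclinic pair* if some energy level contains a hyperbolic periodic orbit $\Gamma_0$ with two transverse homoclinic orbits $\Gamma_\pm$. By the Smale-Birkhoff theorem [11], that level then contains a horseshoe. In particular it has positive topological entropy and orbits with a positive Lyapunov exponent.

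**Theorem 2.** *Let $k\ne\beta$. System (4) has a homoclinic pair in each of the following cases.*

*(a) $\beta^2>\alpha$ and $V_0$ is sufficiently small. Along $\Gamma_\pm$, $S_z$ makes a pulse of height close to $\pm\ell$, where $\ell=2\sqrt{\alpha(\beta^2-\alpha)}/\beta^2$.*

*(b) $\alpha<c_0\min(V_0,k\sqrt{V_0})$, where $c_0>0$ depends only on $\beta/k$. Along $\Gamma_\pm$, the soliton hops one lattice period to the right or left.*

Case (b) covers all sufficiently deep lattices. It also covers any given depth when the Raman coupling is weak enough.

We shall use the identity
$$
d_m:=\sum_{j=1}^m\frac1{2j-1}=\int_0^{\pi/2}\frac{\sin^2my}{\sin y}\,dy, \tag{6}
$$
which follows from $\sin^2my/\sin y=\sum_{j\le m}\sin(2j-1)y$.

### A. Weak lattices: proof of Theorem 2(a)

At $V_0=0$ the momentum $P$ is conserved, and the spin moves on the level curves of $H_0=\frac12(P+\beta S_z)^2+\alpha S_x$. For $P=0$, the point $\mathbf S=\mathbf e_x$ is a saddle with exponent $\lambda_0=2\sqrt{\alpha(\beta^2-\alpha)}$.

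For small $P$ it continues to a saddle with exponent $\lambda$, energy $e(P)$ and velocity
$$
v_*=e'(P)=-\frac{\alpha P}{\beta^2-\alpha}+O(P^3).
$$
If $v_*\ne0$, this is a hyperbolic periodic orbit of (4), since $z$ is an angle.

Eliminating the spin at energy $e(P)$ gives $\ddot v=4\beta^2v(e-v^2/2)-4\alpha^2(v-P)$. So $u=v-v_*$ obeys $\ddot u=\lambda^2u-6\beta^2v_*u^2-2\beta^2u^3$. The two homoclinic loops are
$$
u=\frac{\lambda}{\beta}\,\frac{\sin\vartheta}{\cosh\lambda t+\cos\vartheta},\qquad \vartheta=\pm\frac\pi2-\arctan\frac{2\beta v_*}{\lambda}. \tag{7}
$$
As $v_*\to0$ they give $S_z\to\pm\ell\,\mathrm{sech}\,\lambda_0t$. Along them $z=z_0+v_*t+\zeta(t)$, where $\zeta=\int_0^tu$ is odd and $\zeta(\infty)=\vartheta/\beta$.

The function $Q=H_0-e(P)$ is an integral at $V_0=0$, and $Q$ and $dQ$ vanish on the periodic orbit. Because $v_*\neq0$, $Q$ is a coordinate across the loops within the energy level. With the lattice present, $\dot Q=-(v-e'(P))V'(z)$.

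By Melnikov's theorem for autonomous systems [13], the splitting of the stable and unstable manifolds, measured by $Q$, is the integral of $\dot Q$ along the loop, up to $O(V_0^2)$ in $C^1$. This integral is
$$
2kV_0\,J_\pm\sin2kz_0,\qquad J_\pm=\int_{-\infty}^\infty\dot\zeta\cos(2k\zeta+2kv_*t)\,dt . \tag{8}
$$
Its zeros are simple if $J_\pm\ne0$. Put $n=k/\beta$ and expand the cosine:
$$
J_\pm=\frac{\sin2n\vartheta}{k}-4kv_*\int_0^\infty t\,\dot\zeta\sin2k\zeta\,dt+O(v_*^2). \tag{9}
$$
If $n$ is not an integer, then $J_\pm\to\pm k^{-1}\sin\pi n\ne0$ as $v_*\to0$.

If $n$ is an integer, the first term of (9) is $-(-1)^n4v_*/\lambda_0+O(v_*^2)$. The integral in the second term can be evaluated at $v_*=0$. There $y=\pi/2-\beta|\zeta|$ satisfies $\dot y=-\lambda_0\sin y$. Integration by parts turns the second term into
$$
(-1)^n\,2v_*\int_0^\infty(1-\cos2ny)\,dt=(-1)^n\frac{4v_*}{\lambda_0}\,d_n .
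$$
Thus
$$
J_\pm=(-1)^n\frac{4v_*}{\lambda_0}\,(d_n-1)+O(v_*^2). \tag{10}
$$
The coefficient vanishes only for $n=1$, in agreement with Theorem 1. For $k\ne\beta$ we fix a small $v_*\neq0$ and then take $V_0$ small. Both loops yield transverse homoclinic orbits. ∎

### B. Deep lattices and weak Raman coupling: proof of Theorem 2(b)

Set
$$
q=2kz,\quad p=\frac v{\sqrt{V_0}},\quad \tau=2k\sqrt{V_0}\,t,\quad b=\frac\beta k,\quad A=\frac{\alpha}{k\sqrt{V_0}},\quad \eta=\frac\alpha{V_0}.
$$
Let $\mathbf s$ be $\mathbf S$ rotated about $\mathbf e_z$ through the angle $-bq$. In the time $\tau$, system (4) becomes
$$
\dot q=p,\qquad \dot p=-\partial_qU,\qquad \dot{\mathbf s}=A\,\mathbf n(q)\times\mathbf s, \tag{11}
$$
where $\mathbf n=(\cos bq,-\sin bq,0)$ and $U=\cos q+\eta\,\mathbf n\cdot\mathbf s$. We fix $b\neq1$ and treat $A$ and $\eta$ as independent small parameters.

At $A=\eta=0$ the sphere $q=p=0$ consists of equilibria and is normally hyperbolic. By Fenichel's theorem [14] it persists uniquely, together with its stable and unstable fibers. All of these are $C^r$ in the parameters for any fixed $r$.

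On the perturbed sphere $(q,p)=O(\eta)$, so $(H/V_0-1)/\eta=S_x+O(\eta)$. Let $\Gamma_0$ be its intersection with the level
$$
H/V_0=E:=1+\eta^2b^2/4 .
$$
This is a closed invariant curve near the great circle $S_x=0$. For $A>0$ all equilibria have $\mathbf S=\pm\mathbf e_x$, so $\Gamma_0$ is a hyperbolic periodic orbit.

The section $q=\pi$, $p>0$ of the energy level is parametrized by $\mathbf s$. The unstable manifold leaving $q=0$ cuts it in a curve $C^u$. The stable manifold arriving at $q=2\pi$ cuts it in a curve $C^s$. At $A=\eta=0$ these are the great circles with poles $\mathbf n(0)$ and $\mathbf n(2\pi)$. We show that they cross transversally for small $A,\eta>0$.

**Case 1: $2b$ is not an integer.** The two great circles are distinct, so they cross transversally, and this persists.

In the other two cases both circles are $s_x=0$. Write $(s_y,s_z)\propto(\cos\phi,\sin\phi)$. Let $D(A,\eta,\phi)$ be the value of $s_x$ on $C^s$ minus its value on $C^u$. We need a simple zero of $D$.

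Let $q_*(\mathbf s)$ be the maximum point of $U$ near $q=0$. The maximum value is
$$
h(\mathbf s)=1+\eta s_x+\tfrac12\eta^2b^2s_y^2+O(\eta^3). \tag{12}
$$

**Case 2: $b$ is half an odd integer.** At $A=0$ the vector $\mathbf s$ is constant. The curves are then $h(\mathbf s)=E$ and $h(-s_x,-s_y,s_z)=E$, which gives $D=\eta b^2(s_y^2-\frac12)+O(\eta^2)$.

At $\eta=0$ the separatrix is $p=2\sin(q/2)$, and $\dot s_x=-As_z\sin bq$. To first order in $A$,
$$
D=As_z\int_0^{2\pi}\frac{\sin bq}{2\sin(q/2)}\,dq=\pi As_z .
$$
Therefore, in $C^1$,
$$
D=\eta b^2\big(\tfrac12-\sin^2\phi\big)+\pi A\sin\phi+O\big((A+\eta)^2\big). \tag{13}
$$
For every ratio $A:\eta$, including $0$ and $\infty$, the leading part has a simple zero in $[-\pi/4,0]$. By compactness, $D$ has one for all small $A+\eta$.

**Case 3: $b\ge2$ is an integer.** At $A=0$ the potential $U$ is $2\pi$-periodic in $q$, so $D=0$.

At $\eta=0$ the spin obeys $\dot{\mathbf S}=(A,0,2b\,\mathrm{sech}\,\tau)\times\mathbf S$ along the separatrix. This is the Rosen-Zener problem [15], whose transition probability between $S_x=1$ and $S_x=-1$ is $\sin^2(\pi b)\,\mathrm{sech}^2(\pi A/2)$. It vanishes here, so $S_x(\infty)=S_x(-\infty)$ and again $D=0$.

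Hence $D$ is divisible by $A\eta$, and it remains to find the coefficient. Equation (11) gives
$$
\dot h=-A\eta\,s_z\sin b(q-q_*).
$$
On $\Gamma_0$, both $p$ and $q-q_*$ are $O(A)$, so $h=E+O(A^2)$. Integrate $\dot h$ along the stable and unstable fibers and use (12). This yields
$$
\partial_AD\big|_{A=0}=(1+O(\eta))\,s_z\int_0^{2\pi}\frac{\sin bx}{p(x)}\,dx,\qquad x=q-q_* .
$$
Here $p^2=2[h-U(q_*+x)]$. Put $p_0=2\sin(x/2)$. Since $s_x=O(\eta)$ and $\sin q_*=-\eta bs_y+O(\eta^2)$,
$$
p^2=p_0^2\,(1+O(\eta^2))-2\eta s_y(b\sin x-\sin bx).
$$
The integral of $\sin bx/p_0$ vanishes by the symmetry $x\to2\pi-x$. Thus, in $C^1$,
$$
D=A\eta\big[C_b\sin\phi\cos\phi+O(A+\eta)\big],\qquad C_b=\int_0^{2\pi}\frac{\sin bx\,(b\sin x-\sin bx)}{p_0^3}\,dx. \tag{14}
$$
With $y=x/2$, the numerator in $C_b$ is
$$
w(y)=b\sin^2(b+1)y-b\sin^2(b-1)y-\sin^22by .
$$
It vanishes to fourth order at both ends. Since $2\csc^3y=\csc y+(\csc y)''$, we have $8C_b=\int_0^\pi(w+w'')\csc y\,dy$.

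The operator $1+\partial_y^2$ maps $\sin^2my$ to $2m^2+(1-4m^2)\sin^2my$, and the constants cancel in $w+w''$. Equation (6) now gives
$$
4C_b=16b^2(d_{2b}-d_b)-4b^2-d_{2b}. \tag{15}
$$
This vanishes at $b=1$, as Theorem 1 requires. The arithmetic-harmonic mean inequality gives $d_{2b}-d_b\ge1/3$, and clearly $d_{2b}\le2b$. So $4C_b\ge\frac43b^2-2b>0$ for $b\ge2$, and $D$ has simple zeros.

In all three cases we obtain a transverse homoclinic orbit $\Gamma_+$ that hops to the right. The symmetry $(z,v,S_y,S_z)\to-(z,v,S_y,S_z)$ preserves $\Gamma_0$ and supplies $\Gamma_-$. ∎

### C. Chaos in the Gross-Pitaevskii equation

**Theorem 3.** *Fix parameters as in Theorem 2. There are $c,C,a_0,T_1,T_2>0$ with the following property. Let $a\ge a_0$, $n\le e^{ca^2}$, and let $\varsigma_1,\dots,\varsigma_n$ be arbitrary signs. Then there are a solution of (1) and times $0=t_0<\dots<t_n$, with $T_1\le t_j-t_{j-1}\le T_2$, such that the solution stays within $Ca^{-3}$ of the form (2) in $L^2$ on $[0,t_n]$, and:*

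*In case (a), on $[t_{j-1},t_j]$ the signed population imbalance $\varsigma_j\int\psi^\dagger\sigma_z\psi\,dx$ starts and ends below $\ell/4$, exceeds $3\ell/4$ in between, and never falls below $-\ell/4$.*

*In case (b), $z(t_j)$ is within a tenth of a period of the lattice maximum $(\varsigma_1+\dots+\varsigma_j)\pi/k$.*

*Proof.* We use a shooting argument of the kind used for topological horseshoes [16].

Take a section through a point of $\Gamma_0$, with coordinates $(\xi,\xi',H)$. Choose them so that, on the energy level of $\Gamma_0$, the local unstable and stable manifolds are the $\xi$ and $\xi'$ axes. On a small square $B=[-d,d]^2$, one turn along $\Gamma_0$ multiplies $\xi$ by a factor of fixed sign and modulus at least $\Lambda>1$. It multiplies $\xi'$ by a factor of modulus at most $\Lambda^{-1}$.

The orbit $\Gamma_\pm$ leaves $B$ from a point $(\xi_\pm,0)$ and returns to the $\xi'$ axis. By transversality there are short intervals $I_\pm\ni\xi_\pm$ and a number $d_1>0$ with two properties:

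- The flight along $\Gamma_\pm$ maps $I_\pm\times[-d_1,d_1]$ into the interior of $B$.
- It sends one vertical side of this rectangle into $\xi>d_1$ and the other into $\xi<-d_1$.

Fix $N$ with $\Lambda^Nd_1>2d$.

Consider a family of solutions from Proposition 1, parametrized by a closed interval, with $H(0)$ equal to the energy of $\Gamma_0$. Call it *crossing* if, at times depending continuously on the parameter, the solitons lie on the section and $(\xi,\xi')$ traces a path across $[-d,d]\times[-d_1,d_1]$ from one vertical side to the other. Initial data on the $\xi$ axis give a crossing family at $t=0$.

Given a crossing family and a sign $\pm$, restrict to a subinterval whose path crosses $I_\pm\times[-d_1,d_1]$. Follow these solutions through the flight along $\Gamma_\pm$ and then through $N$ turns along $\Gamma_0$. After each turn, restrict to a subinterval on which $|\xi|\le d$ and whose ends lie on opposite sides, either at the old ends or at $|\xi|=d$.

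These $N+1$ steps take a bounded time. By item 3 of Proposition 1, they start within $C/a$ of the correct energy, however many steps came before. By item 2 and Gronwall's inequality, each step reproduces the corresponding map of (4) up to $O(1/a)$. The arrival times are continuous because the section is transverse to the flow.

For large $a$, the ends of the path therefore reach $\xi=\pm d$, while $|\xi'|\le\Lambda^{-N}d+O(1/a)<d_1$. The restricted family is again crossing.

Repeat this with the signs $\varsigma_1,\dots,\varsigma_n$, decreasing $c$ so that $nT_2$ lies within the range of Proposition 1. Any parameter in the last interval gives a solution whose $j$th excursion follows $\Gamma_{\varsigma_j}$. If $d$, $I_\pm$ and $d_1$ are small enough, the stated properties follow from the shapes of $\Gamma_\pm$ and from $\int\psi^\dagger\sigma_z\psi\,dx=S_z+O(a^{-3})$. ∎

## V. Conclusion

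We have shown that the lattice period, as well as its depth, decides whether a spin-orbit coupled soliton can move chaotically. The effective dynamics is integrable at $k=\beta$. For every other $k$ it has a horseshoe in each regime of Theorem 2. The horseshoe is realized by the GPE, where the number of distinct soliton histories grows exponentially with time until times of order $e^{ca^2}$.

Parameters outside the regimes of Theorem 2 remain open when $k\ne\beta$. Theorem 3 concerns prepared initial states and finite times. Its constants have not been evaluated, so we make no claim for a particular experimental value of $a$.

## Appendix: proof of Proposition 1

We construct an almost invariant family of solitons and an almost conserved measure of the radiation around it. The iteration is of Neishtadt's type [17,18], the modulation argument follows Ref. [7], and the almost invariant spectral subspace adapts an idea from adiabatic theory [19]. Symbols introduced here are local to the Appendix.

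### 1. Rescaling

Put $\epsilon=1/a$, $y=ax$, $s=a^2t$ and $\psi=\sqrt{a/2}\,e^{i\beta^2t/2}e^{-i\beta x\sigma_z}u$. Dots now denote $d/ds$. Regard $\mathbb C^2$ as $\mathbb R^4$ and write $J$ for multiplication by $-i$. Then $\|u\|^2=2$ and
$$
u_s=J\nabla\mathcal E(u),\qquad \mathcal E=\int\Big[\tfrac14|u_y|^2-\tfrac14|u|^4+\tfrac12\epsilon^2u^\dagger W(\epsilon y)u\Big]dy, \tag{A1}
$$
with $W(x)=V(x)+\alpha e^{i\beta x\sigma_z}\sigma_xe^{-i\beta x\sigma_z}$.

We write $\|\cdot\|_j$ for the $H^j$ norm, $\|\cdot\|=\|\cdot\|_0$, and $\omega(f,f')=\langle Jf,f'\rangle$. Solutions are global, preserve $H^3$ regularity, depend continuously on their data, and conserve mass and energy [20]. In particular $\|u\|_1\le C$ for our data.

Let $\varphi_{\kappa\mu}=e^{i\kappa y}\mu\,\mathrm{sech}(\mu y)\,e_1$ and $\varphi=\varphi_{01}$. Let $L$ be the Hessian of $\mathcal E|_{\epsilon=0}+\frac14\|u\|^2$ at $\varphi$. It acts as $\frac12(1-\partial_y^2)-3\,\mathrm{sech}^2y$ on the real part of the first component, and as $\frac12(1-\partial_y^2)-\mathrm{sech}^2y$ on the other three real components.

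Let $T$ be the real span of
$$
\varphi',\quad i\varphi,\quad iy\varphi,\quad (y\varphi)',\quad \mathrm{sech}\,y\;e_2,\quad i\,\mathrm{sech}\,y\;e_2 .
$$
Let $N$ be its $\omega$-orthogonal complement, $\Pi$ the projection onto $N$ along $T$, and $N^j=\Pi H^j$. The operator $JL$ commutes with $\Pi$, and $(JL)^2=0$ on $T$.

Weinstein's estimate [21], applied to these scalar operators, gives $\langle Lw,w\rangle\ge c\|w\|_1^2$ on $N^1$. By the Lax-Milgram lemma and elliptic regularity, $JL:N^{j+2}\to N^j$ is an isomorphism for $j\ge-1$.

### 2. Moving frame

Write
$$
u(y)=e^{i\gamma}g\,U(y-z/\epsilon),\qquad U=\varphi_{\kappa\mu}+w,\qquad \kappa=\epsilon v,\qquad \mu=1+\epsilon m,
$$
where $w\in N$, $g\in SU(2)$, and $\Omega=g^\dagger\dot g$ is off-diagonal. Label $g$ by its first column $\chi_g\in\mathbb R^4$. Put $X=(z,v,m,\chi_g)\in\mathbb R^7$ and $W_X(y)=g^\dagger W(z+\epsilon y)g$. Then
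$$
U_s=J\big[-\tfrac12U_{yy}-|U|^2U+\epsilon^2W_XU\big]+\epsilon^{-1}\dot z\,U_y+\dot\gamma JU-\Omega U. \tag{A2}
$$
Let $\xi\in\mathbb R^6$ collect the quantities
$$
\dot\kappa,\quad\dot\mu,\quad\epsilon^{-1}\dot z-\kappa,\quad\dot\gamma-\tfrac12(\mu^2+\kappa^2)+\epsilon^2W_X(0)_{11},\quad\Omega-\epsilon^2[JW_X(0)]_{\rm off}.
$$
These subtractions cancel the action on $\varphi_{\kappa\mu}$ of the free equation and of $W_X(0)$. For $\|w\|_3\le\epsilon^2$, Eq. (A2) therefore reads, in $H^1$,
$$
w_s+\mathcal T\xi=JLw+\epsilon^3yJg^\dagger W'(z)g\,\varphi+O(\epsilon^4+\epsilon\|w\|_3). \tag{A3}
$$
Here $\mathcal T$ is within $O(\epsilon)$ of a fixed isomorphism $\mathbb R^6\to T$, which sends the $\dot\kappa$ direction to $iy\varphi$.

Applying $1-\Pi$ determines $\xi=O(\epsilon^3)$ as a function of $(X,w)$. The second component of the $\epsilon^3$ term is odd and so lies in $N$. Hence
$$
\dot\kappa=-\epsilon^3\chi_g^\dagger W'(z)\chi_g+O(\epsilon^4+\epsilon\|w\|_3). \tag{A4}
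$$
With $w=\epsilon^2Z$ we obtain
$$
\dot X=\epsilon^2F(X,Z),\qquad Z_s=JLZ+G(X,Z),\qquad F=O(1),\quad\|G\|_1=O(\epsilon). \tag{A5}
$$

Let $\mathcal D=\{|v|\le v_1,\ |m|\le1,\ |\chi_g|=1\}$, with $v_1$ so large that $H\le E_0+1$ implies $|v|<v_1$. Complexify the real structure with a new imaginary unit $\mathrm j$. Then $F$ and $G$ are holomorphic, with the same bounds, for $\|Z\|_3<1$ and $X$ in the complex $\varrho$-neighborhood $\mathcal D_\varrho$. The radius $\varrho$ is independent of $\epsilon$.

### 3. An iteration lemma

**Lemma.** *Let $\mathcal Y\subset\mathcal X$ be complex Banach spaces and $\mathcal S:\mathcal X\to\mathcal Y$ a bounded operator. Let $F=O(1)$ and $G=O(\epsilon)$ be holomorphic on $\mathcal D_\varrho\times\{\|Z\|_{\mathcal Y}<1\}$, with values in $\mathbb C^7$ and $\mathcal X$. For small $\epsilon$ there is a holomorphic $Y=O(\epsilon)$ on $\mathcal D_{\varrho/2}$ such that $Z=\mathcal SY$ satisfies*
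$$
\|G(X,Z)-\epsilon^2DZ\,F(X,Z)-Y\|_{\mathcal X}\le\delta:=e^{-c/\epsilon^2}.
$$

*Proof.* Set $Y_0=0$, $Z_n=\mathcal SY_n$ and $Y_{n+1}=G(X,Z_n)-\epsilon^2DZ_nF(X,Z_n)$. Let $|\cdot|_n$ be the supremum norm on $\mathcal D_{\varrho-n\Lambda\epsilon^2}$. While $|Y_n|_n=O(\epsilon)$, Cauchy's estimates give
$$
|Y_{n+1}|_{n+1}\le C\epsilon+C\Lambda^{-1}|Y_n|_n,\qquad |Y_{n+1}-Y_n|_{n+1}\le C(\epsilon+\Lambda^{-1})|Y_n-Y_{n-1}|_n .
$$
For a large fixed $\Lambda$, the iterates stay $O(\epsilon)$ and the differences halve at each step. Stop at $n+1=\lfloor\varrho/(2\Lambda\epsilon^2)\rfloor$. ∎

Below, $\lesssim$ hides constants and fixed powers of $1/\epsilon$.

### 4. Dressed solitons and modulation

Apply the lemma to (A5) with $\mathcal Y=N^3$, $\mathcal X=N^1$ and $\mathcal S=-(JL)^{-1}$. It gives a real correction $w_*(X)=O(\epsilon^3)$ and a vector field $F_*(X)=F(X,\epsilon^{-2}w_*)$. Let $\Phi$ be the function $u$ with $w=w_*$.

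The substitution
$$
(\gamma,g,w)\to\big(\gamma-\phi,\ ge^{i\phi\sigma_z},\ \mathrm{diag}(1,e^{2i\phi})w\big)
$$
leaves $u$ unchanged and commutes with every step of the construction. So $\Phi$ depends only on the six parameters $\theta=(z,v,m,e^{i\gamma}\chi_g)$. The vector field of $\gamma$ and $X$ descends to a field $\mathcal F(\theta)$, and
$$
J\nabla\mathcal E(\Phi)=D\Phi\,\mathcal F+R,\qquad\|R\|_1+\|DR\|\lesssim\delta . \tag{A6}
$$
The bound on $DR$ follows from Cauchy's estimate.

In the moving frame, the tangent space of this family has a basis within $O(\epsilon)$ of the basis of $T$. The matrix $\omega(\partial_i\Phi,\partial_j\Phi)$ therefore has an inverse of size $\lesssim1$.

Since $\|\Phi\|^2=2\mu+O(\epsilon^3)$ and $\partial_m\|\Phi\|^2=2\epsilon+O(\epsilon^3)$, a unique $m=O(\epsilon^2)$ gives $\|\Phi\|^2=2$. It depends continuously on the other parameters. We take this $\Phi$ as the initial state, with $\chi_g=e^{i\beta z\sigma_z}\chi$.

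While $\|\rho\|\le\delta^{2/3}$, the implicit function theorem gives a decomposition
$$
u=\Phi(\theta)+\rho,\qquad\omega(\rho,\partial_j\Phi)=0,
$$
with $\theta$ of class $C^1$ in time and continuous in the data. We lift $\theta(s)$ to $(\gamma,X)$ by keeping $\Omega$ off-diagonal. With $\Delta=\dot\theta-\mathcal F$,
$$
\rho_s=J\mathcal E''(\Phi)\rho+\mathcal N+R-D\Phi\,\Delta,\qquad\|\mathcal N\|\le C\|\rho\|\|\rho\|_1 .
$$
Differentiate the orthogonality conditions in time and use the $\theta$-derivative of (A6). The terms of the linearized flow cancel, leaving
$$
\omega(D\Phi\,\Delta,\partial_j\Phi)-\omega(\rho,D\partial_j\Phi\,\Delta)=\omega(\mathcal N+R,\partial_j\Phi)-\omega(\rho,\partial_jR).
$$
Consequently
$$
|\Delta|\lesssim e:=\delta+\|\rho\|\|\rho\|_1,\qquad\Big|\frac{d}{ds}\mathcal E(\Phi)\Big|\lesssim e. \tag{A7}
$$
The second bound uses (A6) and $\langle\nabla\mathcal E,J\nabla\mathcal E\rangle=0$.

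In the moving frame, $r(y)=e^{-i\gamma}g^\dagger\rho(y+z/\epsilon)$ satisfies
$$
r_s=JL_Xr+f,\qquad\|f\|\lesssim e . \tag{A8}
$$
Here $JL_X$ is the linearization of the right side of (A2) at $\varphi_{\kappa\mu}+w_*$, with the frame velocities held at the values given by $\mathcal F$. The operator $L_X$ is symmetric for real $X$. The difference $L_X-L$ is a constant multiple of $J\partial_y$ plus a bounded multiplication operator. Both are holomorphic in $X$ and $O(\epsilon)$.

### 5. An adiabatic invariant for the radiation

On the complexified space put $\Sigma=\mathrm jJ$, $M=\Sigma L$ and $[f,f']=(f,\Sigma f')$. The last is an indefinite Hermitian form, for which $JL_X$ is skew.

On $N^1$ with the scalar product $(f,Lf')$, the operator $M$ is self-adjoint and has a bounded inverse. In this Hilbert space, the norm of $|M|^{(j-1)/2}f$ is equivalent to $\|f\|_j$. For $j=\pm1$ this follows from step 1, and for $j=0$ by interpolation.

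Let $\Pi_\pm$ be the positive and negative spectral projections of $M$, extended by zero on $T$, and let $\Pi'=1-\Pi_+$. They are bounded on $H^{-1}$, $L^2$ and $H^1$. Complex conjugation exchanges $\Pi_+$ and $\Pi_-$. On $N$ we have $[f,f']=(f,LM^{-1}f')$. Hence $\Pi_+$ is self-adjoint for $[\cdot,\cdot]$, and $[f,f]\simeq\|f\|^2$ on its range.

For $l=0,1$ and $-1\le j\le j+l\le1$, the spectral theorem and $M^2|_T=0$ give
$$
\|e^{-\tau M}\Pi_+\|_{H^j\to H^{j+l}}\le C\tau^{-l/2}e^{-c\tau},\qquad\|e^{\tau M}\Pi'\|_{H^j\to H^{j+l}}\le C\tau^{-l/2}(1+\tau)^2 .
$$
Consider operators of the form $Y=\Pi'Y\Pi_+$. Let $\mathcal X$ consist of those bounded both from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. Let $\mathcal Y$ consist of those bounded on $H^1$ and on $H^{-1}$, hence on $L^2$. The two estimates show that
$$
K=\mathcal SY:=\int_0^\infty e^{\tau M}Ye^{-\tau M}d\tau
$$
defines a bounded map $\mathcal X\to\mathcal Y$, with $MK-KM=-Y$.

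Apply the lemma with $F=\mathrm jF_*$ and $G=(\Pi'-K)\Sigma(L_X-L)(\Pi_++K)$, decreasing $\varrho$ and $c$ if necessary. We obtain $K(X)=O(\epsilon)$ such that $\iota=\Pi_++K$ satisfies
$$
\big\|(\Pi'-K)\,\Sigma L_X\,\iota-\mathrm j\epsilon^2DK\,F_*\big\|_{\mathcal X}\le\delta . \tag{A9}
$$
Let $\sharp$ denote the adjoint for $[\cdot,\cdot]$. The $[\cdot,\cdot]$-orthogonal projection onto the range of $\iota$ is
$$
\mathcal P=\iota(\iota^\sharp\iota)^{-1}\iota^\sharp,
$$
with the inverse taken on the range of $\Pi_+$. It equals $\Pi_++O(\epsilon)$ on $L^2$ and on $H^1$. Define $Q=[r,\mathcal Pr]$.

The orthogonality conditions give $\|(1-\Pi)r\|\le C\epsilon\|r\|$. Since $r$ is real, $\Pi r=\Pi_+r+\overline{\Pi_+r}$. Therefore
$$
Q\simeq\|r\|^2 . \tag{A10}
$$
Write $\mathcal Pr=\iota f_+$ with $f_+=\Pi_+\mathcal Pr$, and put $r'=r-\mathcal Pr$. Differentiating $\mathcal P\iota=\iota$ gives $\dot{\mathcal P}\iota=(1-\mathcal P)\dot K$. With (A8) and the skewness of $JL_X$, this yields
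$$
\dot Q=2\,\mathrm{Re}\,[r',(\dot K-JL_X\iota)f_+]+2\,\mathrm{Re}\,[f,\mathcal Pr].
$$
We have $1=\iota+(\Pi'-K)$, and $r'$ is orthogonal to the range of $\iota$. So $JL_X\iota$ can be replaced here by $-\mathrm j(\Pi'-K)\Sigma L_X\iota$. Equations (A7) and (A9) then give
$$
|\dot Q|\lesssim\|r\|\,e . \tag{A11}
$$

### 6. Closing the estimates

Suppose that $X\in\mathcal D$ and $\|\rho\|\le\delta^{2/3}$ on $[0,s_1]$, where $s_1\le\delta^{-1/10}$. Since $\|\rho\|_1\le C$, we have $e\lesssim\delta^{2/3}$. Energy conservation and (A7) give $|\mathcal E(u)-\mathcal E(\Phi)|\lesssim\delta^{17/30}$.

Expanding (A1) shows that
$$
\tfrac14\|\rho_y\|^2\le|\mathcal E(u)-\mathcal E(\Phi)|+C\|\rho\| .
$$
Hence $\|\rho\|_1\lesssim\delta^{17/60}$, which improves the bound on $e$ to $e\lesssim\delta^{19/20}$. Since $\rho(0)=0$, Eqs. (A10) and (A11) give
$$
\|\rho\|^2\lesssim\delta^{-1/10+2/3+19/20}=\delta^{91/60}.
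$$
For small $\epsilon$, this is strictly better than the assumed bound $\delta^{4/3}$.

Mass conservation gives $\mu=1+O(\epsilon^3)$, so $m=O(\epsilon^2)$. With $\chi=e^{-i\beta z\sigma_z}\chi_g$, direct evaluation then gives
$$
\mathcal E(\Phi)=-\tfrac16+\epsilon^2H+O(\epsilon^3).
$$
Thus $H$ changes by only $O(\epsilon)$, and $|v|<v_1$. All the assumptions hold with strict improvement. By continuity they persist until $s=\delta^{-1/10}$, which covers $t\le e^{c'a^2}$ for some $c'>0$. This proves item 3.

Item 1 follows from $\mu-1=O(\epsilon^3)$ and $\|w_*\|+\|\rho\|=O(\epsilon^3)$. Finally, (A4), (A7) and $\xi=O(\epsilon^3)$ give, up to errors $O(\epsilon)$,
$$
\frac{dz}{dt}=v,\qquad\frac{dv}{dt}=-\chi_g^\dagger W'(z)\chi_g,\qquad i\frac{d\chi_g}{dt}=\big[W(z)-\chi_g^\dagger W(z)\chi_g\big]\chi_g .
$$
In terms of $\mathbf S=\chi^\dagger\boldsymbol\sigma\chi$ these are Eqs. (4), which proves item 2. ∎
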